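\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\K{{\mathbb K}}
\def\L{{\mathbb L}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\gr{{\rm gr}\,}
\def\tr{{\rm tr}\,}
\def\wt{{\rm wt}\,}
\def\Ext{{\rm Ext}}
\def\Tor{{\rm Tor}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{The growth of completed potential algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth of the completed potential algebra of every potential in finitely many noncommuting variables, over an algebraically closed field of characteristic zero. The algebra is finite dimensional, or its growth is linear, cubic or exponential. In particular, intermediate growth and polynomial growth of degree above three do not occur. We list all potentials of cubic growth, and show that the exponential growth rates are bounded away from $1$.

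The main tool is a Golod--Shafarevich type theorem for a quiver with one added vertex. It shows that a degenerate leading part forces exponential growth, whatever the higher terms of the potential are.
\end{abstract}

\section{Introduction}

Potential algebras of small growth appear in birational geometry as the contraction algebras of Donovan and Wemyss \cite{DW}. This raised the problem of recognizing the growth of the algebra from its potential. Brown and Wemyss \cite[Problem 1.1]{BW1} ask for the potentials of each finite degree of growth.

Throughout, $\K$ is algebraically closed of characteristic zero. A \emph{potential} is a formal series $F$ in noncommuting variables $x_1,\dots,x_n$, taken up to cyclic permutation of its words. Its part of degree $j$ is $F_j$, and its derivatives are defined on words by $\partial_xw=\sum_{w=uxv}vu$. Let $\hat A_F$ be the quotient of $\K\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$ by the closed ideal generated by the derivatives, and put
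$$
\m=(x_1,\dots,x_n),\qquad \gamma_F(m)=\dim \hat A_F/\m^m .
$$
By the growth of $F$ we mean that of $\gamma_F$. It is \emph{linear} or \emph{cubic} if $\gamma_F(m)$ lies between two positive multiples of $m$ or of $m^3$. For a polynomial $F$, a lower bound for $\gamma_F$ is also a lower bound for the growth of the uncompleted algebra $A_F$. A linear term in $F$ gives the zero algebra, and quadratic terms are removed by the splitting lemma \cite[Section 4]{BW1}. So we assume $F\in\m^3$.

Iyudu and Smoktunowicz \cite{ISm} proved that in two variables $A_F$ is infinite dimensional when $F\in\m^5$. Iyudu and Shkarin \cite{IS1,IS2} showed that a potential in $n\geq2$ variables starting in degree $k$ has at least cubic growth for $(n,k)=(2,4),(3,3)$, and exponential growth for larger $n$ or $k$. The case $(2,3)$ was studied by Brown and Wemyss \cite{BW1,BW2}. Recently Bi \cite{Bi} completed the description of the potentials of at most linear growth, and proved cubic lower bounds for the others. These results leave open what happens above the cubic bound. We settle this.

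\begin{theorem}\label{A}
For every potential $F$, either $\hat A_F$ is finite dimensional, or its growth is linear, cubic or exponential. There is an absolute constant $\lambda>1$ such that, in the last case, $\gamma_F(m)\geq\lambda^{m-1}$ for all $m\geq 1$.
\end{theorem}

To say which case occurs we need some notation. A cubic potential in three variables is \emph{degenerate} if, in some linear coordinates, its derivative $\partial_x$ is a product of two linear forms, possibly zero. A quartic potential in two variables is \emph{degenerate} if in some linear coordinates it is $\alpha x^4+\beta y^4$ or $\alpha xyxy+\beta x^3y+\delta x^4$.

Put $P=xy$ and $Q=xy^2$. If $n=2$ and $F_3$ is the cube of a nonzero linear form, a change of variables brings $F$ to one of the following forms (see Section~\ref{End}, and compare \cite{BW2,Bi}):
\begin{itemize}
\item[(a)] $\frac13x^3+\frac14y^4+w$, where $w$ is a series of words of length $\geq2$ in $P,Q$;
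\item[(b)] $\frac13x^3+xy^3$ plus terms of weight $>9$, for $\wt(x,y)=(3,2)$;
\item[(c)] $\frac13x^3+\frac15y^5+w$, where $w$ is a series of words of length $\geq 2$ in $P,Q,xy^3$;
\item[(d)] $\frac13x^3+\frac b2xyxy+cxy^4+\frac d6y^6$ plus terms of weight $>6$, for $\wt(x,y)=(2,1)$.
\end{itemize}
In form (a), let $w^{(3)}$ be the part of $w$ which is cubic in $P,Q$. It may be viewed as a binary cubic form.

\begin{theorem}\label{B}
A potential $F\in\m^3$ has at most linear growth if and only if one of the following holds:
\begin{itemize}
\item[\rm(L1)] $n\leq1$, or $n=2$ and $F_3$ is not a multiple of the cube of a linear form;
\item[\rm(L2)] $F$ has form {\rm(a)}, and $w$ contains $P^2$, or $PQ$, or both $Q^2$ and $P^3$;
\item[\rm(L3)] $F$ has form {\rm(b)}, or it has form {\rm(c)} and $w$ contains $P^2$.
\end{itemize}
Any other $F$ has cubic growth if one of the following holds:
\begin{itemize}
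\item[\rm(C1)] $n=3$ and $F_3$ is nondegenerate;
\item[\rm(C2)] $n=2$, $F_3=0$ and $F_4$ is nondegenerate;
\item[\rm(C3)] $F$ has form {\rm(d)}, and neither $c=bd=0$ nor $(c,d)=(-b^2,2b^3)$;
\item[\rm(C4)] $F$ has form {\rm(c)} and $w$ contains $PQ$;
\item[\rm(C5)] $F$ has form {\rm(a)}, $w$ contains $P^3$ or $P^2Q$ but not $Q^2$, and $w^{(3)}$ is not the cube of a linear form in $P,Q$;
\item[\rm(C6)] $F$ has form {\rm(a)}, and $w$ contains $Q^2$ and at least one of $P^2Q$, $P^4$.
\end{itemize}
In all remaining cases the growth is exponential.
\end{theorem}

\begin{corollary}
The $\mathfrak J$-dimension of \cite{BW1} takes only the values $0,1,3,\infty$. If $F$ is a polynomial and $A_F$ has subexponential growth, then $F$ occurs in one of the two lists above.
\end{corollary}

For example, $xyz+x^4+y^3+z^3$ and $x^3+y^4+(xy)^3$ have exponential growth, whereas $x^3+y^4+(xy)^3+(xy^2)^3$ has cubic growth.

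The list (L1)--(L3) and the cubic lower bounds are due to \cite{IS2,BW1,Bi}. We include short proofs, since they need little beyond our other arguments. Which potentials in that list are finite dimensional is decided in \cite{BW1,BW2,Bi}. Cubic growth in (C1) and (C2) follows from \cite{ATV,IS2}. What is new is the exponential growth of all the remaining potentials, and the upper bounds needed to complete the second list.

Section~\ref{GS} develops the lower bounds. It builds on the idea, taken from \cite{ISm,IS2}, of comparing a family of potentials with one exact member. In Section~\ref{Up} we bound the growth from above using only the leading part of the potential. Section~\ref{Deg} treats degenerate leading parts, and Section~\ref{End} assembles the proof.

\section{Estimates of Golod--Shafarevich type}\label{GS}

Deforming a potential can create new simple modules, so we also consider potentials on finite quivers $\Gamma$. (For other Golod--Shafarevich inequalities on quivers, see \cite{CT}.) All our quivers are symmetric: there are as many arrows from $i$ to $j$ as from $j$ to $i$. We write $e_i$ and $k_i$ for the idempotent and the simple module at a vertex $i$. The splitting lemma for quivers is \cite[Theorem 4.6]{DWZ}; in characteristic zero its proof allows loops.

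The numbers $\dim\m^m/\m^{m+1}$ are submultiplicative. Hence the growth is exponential as soon as their generating series has radius of convergence less than $1$. Giving the arrows positive weights does not change the type of growth.

Let $\O=\K[[s]]$, and let $\L$ be an algebraic closure of its field of fractions. A \emph{deformation} of $F$ is a potential $F_s$ over $\O$ which reduces to $F$ modulo $s$. A finite dimensional representation of $\Gamma$ over $\L$ is \emph{small} if, in some basis, the arrows act by matrices over $s\O$.

\begin{lemma}\label{def}
Let $F_s$ be a deformation of $F$. Let $S$ be a sum of pairwise non-isomorphic small simple modules satisfying the relations of $F_s$. Then there are a constant $c$ and a potential $W\in\m^3$ over $\L$, on the $\Ext^1$-quiver of the summands of $S$, such that
$$\gamma_F(cm)\geq\gamma_W(m).$$
This quiver is symmetric. If $F_s\in\m^3$ and all the $k_i$ are summands of $S$, then the restriction of $W$ to the vertices $k_i$ is $F_s$.
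\end{lemma}

\begin{proof}
Let $J\subset\O\Gamma$ be the annihilator of $S$. The algebra $\O\Gamma/J$ is free of finite rank over $\O$, so $J$ is a finitely generated ideal and $\O\Gamma/J^m$ is a finite $\O$-module. Since $S$ is small, all paths of some length $c$ lie in $J+s\O\Gamma$. Thus paths of length $cm$ vanish in $\O\Gamma/J^m$ modulo $s$, and the derivatives of $F_s$ converge there. Let $B_m$ be the quotient by the ideal they generate. Then $B_m/sB_m$ is a quotient of $\hat A_F/\m^{cm}$, whence $\gamma_F(cm)\geq\dim (B_m\otimes\L)$.

It remains to make the usual passage to the local quiver. The completion of the hereditary algebra $\L\Gamma$ at $S$ is Morita equivalent to the completed path algebra of a quiver, which is symmetric because the Euler form of $\Gamma$ is. A finite dimensional module satisfies the relations of a potential exactly when it is a critical point of its trace. So the equivalence carries $\varprojlim (B_m\otimes\L)$ to a potential algebra, and the splitting lemma removes the quadratic terms. In the situation of the last assertion, the arrows of $\Gamma$ can be chosen among the new arrows, and the splitting affects only terms which pass through the other vertices.
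\end{proof}

In particular, taking $S=\bigoplus k_i$, a lower bound for the growth of $F_s$ is one for $F$. We use this freely.

For a potential $W$ with derivatives $\rho_\alpha=\partial_\alpha W$ and a left module $V$, we have the \emph{potential complex}
$$
C(V):\qquad V\xrightarrow{d_3}\bigoplus_\alpha\rho_\alpha\otimes V\xrightarrow{d_2}\bigoplus_\alpha\alpha\otimes V\xrightarrow{d_1}V ,
$$
with terms numbered $3,2,1,0$. Here $d_1$ is multiplication, $d_2$ splits off the first letter of $\rho_\alpha$, and $d_3v=\sum\rho_\alpha\otimes\alpha v$. It is a complex because $\sum[\alpha,\rho_\alpha]=0$. The standard presentation of $k_i$ shows that
$$H_1(C(\hat A_We_j))=0,\qquad H_2(e_iC(V))=\Ext^1(k_i,V).$$
A homogeneous $W$ is \emph{exact} if $C(A_W)$ is a resolution of $\bigoplus k_i$.

Let $\Gamma_p$ be the quiver with $p$ vertices and one arrow for each ordered pair of vertices, loops included. We shall need five weighted quivers, each with a number $D$ and an exact \emph{model} of weight $D$.
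\begin{center}
\begin{tabular}{lccl}
quiver&weights&$D$&model\\ \hline
three loops&$1$&$3$&$xyz-xzy$\\
two loops&$(1,1)$&$4$&$x^2y^2$\\
two loops&$(2,1)$&$6$&$x^2y^2$\\
$\Gamma_3$&$1$&$3$&$\K[x,y,z]\rtimes\mathbb Z/3$, with characters $1,\omega,\omega^2$\\
$\Gamma_2$&$1$&$4$&$A_{x^2y^2}\rtimes\mathbb Z/2$, with characters $-1,1$
\end{tabular}
\end{center}
The algebra $A_{x^2y^2}$ is exact and has basis $y^i(xy)^jx^k$ \cite[Section 3]{ISm}. In each model algebra $G$, every vertex $i$ carries a loop of weight $1$ which is a non-zero-divisor. Also, the Hilbert series of $e_iGe_i$ has a pole of order three at $t=1$. A potential on one of these quivers is called \emph{critical} if all its terms have weight at least $D$.

\begin{theorem}\label{vertex}
{\rm(i)} A critical potential has at least cubic growth.

{\rm(ii)} Enlarge one of the five quivers $\Gamma$ to a connected symmetric quiver by adding a vertex $\infty$ and some arrows incident to it. Let $W\in\m^3$ be a potential on the larger quiver whose restriction to $\Gamma$ is critical. Then $W$ has exponential growth.
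\end{theorem}

\begin{proof}
We prove (ii). Choose opposite arrows $a=e_iae_\infty$ and $b=e_\infty be_i$, with $i$ in $\Gamma$. Deform $W$ by $s$ times the sum of three potentials: the model, a nondegenerate quadratic potential in the other new arrows, and $b\ell a$, where $\ell$ is the distinguished loop at $i$. After splitting, $a$ and $b$ are the only new arrows.

Let $G$ be the algebra of the weight $D$ part of the restriction of $W$ to $\Gamma$. Let $\ell$ now denote the full coefficient of weight $1$ in the terms $b\ell a$. These data form the generic member of a pencil through the model. By semicontinuity of ranks, applied degree by degree as in \cite[Section 3]{ISm}, $G$ is exact and has the Hilbert series of the model, and $\ell$ is a non-zero-divisor.

Give $a$ and $b$ weight $D$, and put
$$
V=\hat A_We_\infty,\quad e=1-e_\infty,\quad M=\gr eV,\quad U=\gr e_\infty V,\quad N=Ge_i/Ge_i\ell .
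$$
We claim that the surjection of graded $G$-modules
$$N\otimes U\to M,\qquad g\otimes u\mapsto gau,$$
is injective. Let $Z$ be its kernel. Filter $eC(V)$ by weight, giving $\rho_\alpha$ weight $D-\wt\alpha$ for $\alpha$ in $\Gamma$, giving $\rho_b$ weight $D+1$, and shifting the leftmost term by $D$. The associated graded complex is $C(M)$ with two extra summands $\rho_b\otimes U$ and $a\otimes U$, on which
$$d_2(\rho_b\otimes u)=\ell\otimes au,\qquad d_1(a\otimes u)=au.$$
With $N\otimes U$ in place of $M$ this complex is exact, because $N$ has the resolution $0\to Ge_i\to Ge_i\to N\to0$. Hence its homology $H_j$ equals $\Tor^G_{j-1}(\bigoplus k_l,Z)$.

Suppose that $Z\ne0$ starts in weight $m$. Then $H_0=0$, $H_1$ is nonzero in weight $m$, and $H_2$ vanishes in weights below $m$. Since $H_0=0$, a class of weight $m$ in $H_1$ lifts to a cycle of $eC(V)$, and this cycle is a boundary $d_2z$. The vanishing of $H_2$ lets us alter $z$ by the image of $d_3$ until it has weight at least $m$. So the class is zero, a contradiction. The claim follows, and gives
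$$
H_{e_iM}(t)=t^D(1-t)H_{e_iGe_i}(t)H_U(t).
$$

Next, $e_\infty V=\K e_\infty\oplus be_iV$. The kernel of $b$ on $e_iV$ is $\ell'e_iV$, where $\rho_a=b\ell'$, and $\ell'$ has positive weight. Counting dimensions in the truncations, we obtain
$$\sum_{j\leq m}\dim U_j\geq\dim (e_iM)_{m-D}.$$
Thus, for $0<t<1$ such that $H_U(t)$ converges,
$$
1\geq t^{2D}(1-t)^2H_{e_iGe_i}(t).
$$
The right side tends to infinity as $t\to1$. So $H_U$ has radius of convergence less than $1$.

For (i), deform by the model, and apply the proof of the claim to the surjection $G\to\gr\hat A_W$ and the augmented complex $C(\hat A_W)$. It gives $\gr\hat A_W=G$.
\end{proof}

The next result produces the extra vertex. Its hypotheses concern only the leading part of the potential.

\begin{proposition}\label{branch}
Let $F$ be critical, with part $F^\circ$ of weight $D$. Let $w_1,w_2$ be homogeneous potentials of weight $D$, and fix a vertex $i$. Consider the pairs $(\mu,S)$, where $\mu\in\K^2$ and $S$ is a finite dimensional simple module over the algebra of $F^\circ+\mu_1w_1+\mu_2w_2$, not a vertex module, with $\Ext^1(k_i,S)\neq0$. Suppose that there is such a pair $(0,S_0)$, and that near it these pairs, up to isomorphism, form a set of dimension at most $1$. Then $F$ has exponential growth.
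\end{proposition}

\begin{proof}
Let $Y$ be a smooth slice through $S_0$, transversal to its orbit in the space of representations of the quiver. Put $N=\dim Y$ and
$$
F^{\varepsilon,\mu}=\varepsilon^{-D}(F+\mu_1w_1+\mu_2w_2)\big|_{\alpha\mapsto\varepsilon^{\wt\alpha}\alpha}.
$$
This is a power series in $\varepsilon$. We work in the formal neighbourhood of $(S_0,0,0)$ in the space of triples $(S,\mu,\varepsilon)$ with $S\in Y$, which has dimension $N+3$.

Since traces are invariant, $S$ satisfies the relations of $F^{\varepsilon,\mu}$ exactly when it is a critical point of $\tr F^{\varepsilon,\mu}$ on $Y$. These are $N$ equations. Over their zero locus, $e_iC(S)$ is a complex of free modules. As $S_0$ is simple and differs from $k_i$, the map $d_3$ is split injective and $d_1$ is surjective. As the quiver is symmetric, the middle terms have equal rank. So $\Ext^1(k_i,S)\neq0$ is expressed by the vanishing of one determinant.

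By Krull's theorem these $N+1$ equations define a locus of dimension at least $2$. By hypothesis it is not contained in $\{\varepsilon=0\}$. Hence it contains a formal arc $(S(s),\mu(s),\varepsilon(s))$ through the origin with $\varepsilon(s)\neq0$.

Now $F+\mu_1(s)w_1+\mu_2(s)w_2$ is a critical deformation of $F$. Multiplying each arrow $\alpha$ of $S(s)$ by $\varepsilon(s)^{\wt\alpha}$ gives a small simple module $S$ for this deformation, with $\Ext^1(k_i,S)\neq0$. Apply Lemma~\ref{def} to $S\oplus\bigoplus k_j$, and then Theorem~\ref{vertex}(ii).
\end{proof}

Our second estimate applies when the potential begins with powers of the variables. Put $z=x_1+\dots+x_p$ and $[n]=1+t+\dots+t^{n-1}$, and define
$$
\Lambda(n_1,\dots,n_p;r)=\K\langle x_1,\dots,x_p\rangle/(x_1^{n_1},\dots,x_p^{n_p},z^r),\qquad \chi=1-p+\frac1r+\sum_i\frac1{n_i}.
$$
This algebra $\Lambda$ is the corner, at the central vertex, of the preprojective algebra of a star-shaped graph \cite{MOV,ER}. For $\chi>0$ the graph is Dynkin and $\Lambda$ is finite dimensional. For $\chi\leq0$ the preprojective algebra has Hilbert series $(1-Ct+t^2)^{-1}$, where $C$ is the adjacency matrix \cite{EE}. Taking the central entry gives
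\begin{equation}\label{hilb}
H_\Lambda(t)^{-1}=t-p+\frac1{[r]}+\sum_i\frac1{[n_i]}.
\end{equation}
So $\Lambda$ has quadratic growth if $\chi=0$, and exponential growth if $\chi<0$.

\begin{proposition}\label{star}
Let $F=\sum_ix_i^{n_i+1}/(n_i+1)+w$, where $2\leq n_i\leq r$ and $w\in\m^{r+1}$. The growth of $F$ is at least cubic if $\chi=0$, and exponential if $\chi<0$.
\end{proposition}

\begin{proof}
Let $B$ be the free product of the algebras $\K[x_i]/(x_i^{n_i})$ and $\K[z]/(z^r)$, with $z$ an independent generator. Then $\Lambda=B/(z-\sum x_i)$, and (\ref{hilb}) says that $H_\Lambda^{-1}=H_B^{-1}+t$. By Anick's theorem \cite[Section 2]{An}, this equality means that the element $z-\sum x_i$ is strongly free, and it implies that $\Tor_3^B(\K,\K)\to\Tor_3^\Lambda(\K,\K)$ is bijective. Thus the syzygies of $\Lambda$ are generated by the trivial ones and by $[x_i,x_i^{n_i}]$, $[z,z^r]$. Those of $\Lambda[T]$ are generated by these together with the syzygies saying that $T$ commutes with each relation of $\Lambda$.

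Let $x_i$ have weight $1$ and $T$ weight $r$. With a parameter $\varepsilon$, put $w'=w-z^{r+1}/(r+1)$ and $T_i=T+\varepsilon\partial_{x_i}w'$. Consider the relations
$$
R_i=x_i^{n_i}+\varepsilon T_i,\qquad R_0=z^r-\varepsilon T,\qquad C_i=[x_i,T_i].
$$
Their weights are at least $n_i$, $r$ and $r+1$ respectively, and we assign them these formal weights. For $\varepsilon=1$ they define $\hat A_F$, and for $\varepsilon=0$ they define $\Lambda[T]$. Since $\sum C_i=[z,T]$, we have for all $\varepsilon$ the identities
\begin{gather*}
[x_i,R_i]=\varepsilon C_i,\qquad \sum_jx_i^jC_ix_i^{n_i-1-j}=[R_i,T_i],\\
[z,R_0]=-\varepsilon\sum_iC_i,\qquad \sum_jz^j\Big(\sum_iC_i\Big)z^{r-1-j}=[R_0,T].
\end{gather*}
They respect the filtration by formal weight, and at $\varepsilon=0$ they are the generating syzygies of $\Lambda[T]$.

Truncate below weight $m$. Let $\varphi_\varepsilon$ send formal two-sided multiples of the relations to their values in the free algebra. Let $\psi_\varepsilon$ send multiples of the four identities and of the trivial syzygies to the corresponding combinations of relations. Then $\varphi_\varepsilon\psi_\varepsilon=0$, and $\ker\varphi_0={\rm im}\,\psi_0$. For generic $\varepsilon$ we have ${\rm rk}\,\psi_\varepsilon\geq{\rm rk}\,\psi_0$, and hence ${\rm rk}\,\varphi_\varepsilon\leq{\rm rk}\,\varphi_0$. By semicontinuity the last inequality holds for all $\varepsilon$. Taking $\varepsilon=1$ gives $\gamma_F(m)\geq\dim\Lambda[T]_{<m}$.
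\end{proof}

Finally, we connect form (a) with the quivers $\Gamma_3$ and $\Gamma_2$. Let $w_{(4)}$ be the part of $w$ of degree $4$ in $y$.

\begin{lemma}\label{split}
Let $F$ have form {\rm(a)}, with $w$ containing neither $P^2$ nor $PQ$.

{\rm(i)} If $Q^2$ is absent, the growth of $F$ is at least that of a critical potential on $\Gamma_3$ with leading part $\tr(\frac13x^3+w^{(3)})$. Here $x=(x_{ij})$ is the matrix of arrows and $y={\rm diag}(0,s,-s)$.

{\rm(ii)} If $P^3$ is absent, the growth of $F$ is at least that of a critical potential on $\Gamma_2$ with leading part $\tr(\frac14y^4+w_{(4)})$. Here $y=(y_{ij})$ is the matrix of arrows and $x={\rm diag}(0,s)$.

In both cases the growth is at least cubic.
\end{lemma}

\begin{proof}
In (i), all terms of $w$ have degree at least $3$ in $x$. Deform $F$ by $-s^2y^2/2$, and apply Lemma~\ref{def} to the three one-dimensional modules with $x=0$ and $y=0,\pm s$. The completed free algebra has the arrows $e_ixe_j$, and at each vertex one more loop, obtained from $y$ by subtracting its value. The quadratic part of the potential is nondegenerate in these loops. Splitting them off leaves the cubic part unchanged.

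In (ii), all terms of $w$ have degree at least $4$ in $y$. Deform by $-sx^2/2$ and argue in the same way. The last assertion follows from Theorem~\ref{vertex}(i).
\end{proof}

\section{Upper bounds from the leading part}\label{Up}

For any weights, $\gr\hat A_F$ is a quotient of the algebra defined by the lowest parts of any chosen relations. All upper bounds come from this remark. We first deal with the cases having a central element, as in \cite{ER}, or a simple normal form.

\begin{lemma}\label{small}
The growth is at most linear in cases {\rm(L1)--(L3)}. It is at most cubic in case {\rm(C4)}, and in case {\rm(C5)} when $P^3$ is absent.
\end{lemma}

\begin{proof}
In (L1) with $n=2$, the algebra of $F_3$ has Hilbert series $1+2t+2t^2+\dots$ \cite[Section 3]{ISm}. The case $n\leq1$ is clear.

In form (b) the leading relations are $x^2+y^3$ and $xy^2+yxy+y^2x$. So $y^3$ is central. Modulo $y^3$ we have $xyxy=-xy^2x=yxyx$, and the quotient is spanned by the finitely many words avoiding $x^2$, $y^3$, $xy^2$, $xyxy$. Hence the growth is at most linear.

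In forms (a) and (c), put $B=\K\langle x,y\rangle/(x^2,y^k)$, with $k=3$ and $k=4$ respectively. Let $w_0$ be the lowest part of $w$ for the weights in the following table, where $\alpha\beta\neq0$.
$$
\begin{array}{c|ccccc}
k&3&3&3&3&4\\
w_0&P^2&PQ&\alpha P^3+\beta Q^2&P^2Q&PQ\\
\wt(x,y)&(4,3)&(4,3)&(1,1)&(4,3)&(5,3)\\
r&3&4&5&6&4
\end{array}
$$
Then $\gr\hat A_F$ is a quotient of $B/([x,\partial_xw_0])$. After rescaling $x$ and $y$, the potential $w_0$ agrees with a nonzero multiple of $z^{r+1}$, where $z=x+y$, modulo cyclic words containing $x^2$ or $y^k$. Such words contribute nothing to $[x,\partial_xw_0]$ in $B$. So our algebra is $B/([x,z^r])$. In it $z^r$ is central, and the quotient by $z^r$ is $\Lambda(2,k;r)$. We have $\chi>0$ in the first three columns and $\chi=0$ in the last two, which gives the bounds.

There remains form (c) with $P^2$. For weights $(2,1)$ the leading relations are $x^2=\kappa yxy$, with $\kappa\neq0$, and $y^4=0$. Encode the word $y^{j_0}xy^{j_1}\cdots xy^{j_m}$ by $(j_0,\dots,j_m)$. The move $(i,0,j)\leftrightarrow(i+1,j+1)$ replaces a word by a proportional one. For $j,k\geq1$ it yields
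\begin{gather*}
(i,1,j)\leftrightarrow(i,0,0,j-1)\leftrightarrow(i+1,1,j-1),\\
(h,i,2,k)\leftrightarrow(h,i,1,0,k-1)\leftrightarrow(h,0,1,i,k-1)\leftrightarrow(h+1,2,i,k-1).
\end{gather*}
Take a nonzero word with the fewest letters $x$ among all words related to it by moves. Away from the ends it has no entry $0$. It has no entry $1$ there either, since the first line would turn a neighbouring entry into $0$. So these entries are $2$ or $3$, and the same holds for every related word of the same length.

Suppose that $(g,h,i,2,k)$ occurs far from the ends. Using the second line twice gives $(g,h+1,2,i,k-1)$ and $(g+1,2,h+1,i-1,k-1)$. Hence $k=3$ and $g=h=2$. So each such entry $2$ is followed by $3$, while $g=2$ is followed by $h=2$, a contradiction. Thus all entries outside a bounded distance from the ends equal $3$, and the graded components have bounded dimension.
\end{proof}

In the other cases we filter a ``line module'' $G/\ell G$ by ``point modules'', in the spirit of \cite{ATV}. We may extend the ground field. Regular algebras with the weights of the next lemma were classified by Stephenson \cite{St}; we prove directly the bound that we need.

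\begin{lemma}\label{C3}
Let $G$ be the algebra of $\frac13x^3+\frac b2xyxy+cxy^4+\frac d6y^6$, graded by $\wt(x,y)=(2,1)$. Unless $c=bd=0$ or $(c,d)=(-b^2,2b^3)$, we have $\dim G_m=O(m^2)$.
\end{lemma}

\begin{proof}
The relations are
$$x^2+byxy+cy^4,\qquad bxyx+c(xy^3+yxy^2+y^2xy+y^3x)+dy^5.$$
Put $L(u)=G/(x-uy^2)G$. Since $\dim G_m\leq\dim L(u)_m+\dim G_{m-2}$, it suffices to find $u$ with $\dim L(u)_m=O(m)$.

{\bf Case 1:} $c\neq0$. We need nonzero scalars $u_m$, for $m\in\mathbb Z$, such that
$$
u_mu_{m+2}+bu_{m+1}+c=0,\qquad bu_mu_{m+3}+c(u_m+u_{m+1}+u_{m+2}+u_{m+3})+d=0.
$$
The first equation is the Lyness recurrence. It makes the left side of the second independent of $m$, and turns the second into
$$
cu_0u_1(u_0+u_1)-bc(u_0^2+u_1^2)+(b^3+d)u_0u_1+c(b^2-c)(u_0+u_1)+bc^2=0.
$$
Neither coordinate axis is a component of this symmetric curve. The line $bu_1+c=0$ is a component only when $(c,d)=(-b^2,2b^3)$. Hence the map $(u_0,u_1)\mapsto(u_1,u_2)$ and its inverse send generic points of components to generic points of components. The orbit of such a point is the required sequence.

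Put $z_m=y^m(x-u_my^2)$. The relations give
\begin{gather*}
z_mx+u_mz_{m+2}+bz_{m+1}y=0,\\
b(z_0yx+u_0z_3)+c(z_0y^3+z_1y^2+z_2y+z_3)=0 .
\end{gather*}
By the first identity all $z_m$ lie in $z_0G+z_1G$. So $L(u_0)/z_1G$ is spanned by the powers of $y$. In $L(u_0)$ we have $u_0z_2=-bz_1y$ and $(bu_0+c)z_3=-c(1-b/u_0)z_1y^2$, where $bu_0+c=-u_{-1}u_1$. Therefore
$$
z_1x=-u_1z_3-bz_2y=\frac{b(bu_{-1}+c)-cu_0}{u_0u_{-1}}\,z_1y^2=u_{-3}\,z_1y^2 .
$$
Thus $\dim L(u_0)_m\leq1+\dim L(u_{-3})_{m-3}$, and we iterate.

{\bf Case 2:} $c=0$ and $bd\neq0$. After rescaling, $x^2=yxy$ and $xyx=qy^5$, with $q\neq0$. Let $u\neq0$, and put $z=yx$. In $L(u)$ we have $uy^2x=zy$, so $zx=y^2xy=u^{-1}zy^2$. Hence $zG$ is a quotient of a shift of $L(u^{-1})$.

In $M(u)=L(u)/zG$, put $f=y^4x$. The relations give, in turn,
$$
y^2x=0,\quad y^3x=\frac quy^5,\quad y^6=0,\quad y^5x=\frac uqfy,\quad fx=\frac uqfy^2,\quad fyx=0.
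$$
So $M(u)$ is spanned by $1,y,\dots,y^5$ and by a quotient of $M(u/q)$ shifted by $6$. It follows that $\dim M(u)_m\leq1$, and so $\dim L(u)_m\leq1+\dim L(u^{-1})_{m-3}$.
\end{proof}

In the next two lemmas one of the generators has degree zero.

\begin{lemma}\label{C5}
Let $w=\frac13P^3+ePQ^2+\frac f3Q^3$, with $(e,f)\neq(0,0)$. Grade the algebra $G=\K\langle x,y\rangle/(y^3,\,x^2+\partial_xw)$ by the degree in $x$. Then $\dim G_m=O(m^2)$.
\end{lemma}

\begin{proof}
Write $y^{j_0}x\cdots xy^{j_m}$ as $s_0^{j_0}\cdots s_m^{j_m}$, where $s_i^3=0$. Then $G_0=R=\K[y]/(y^3)$ and $G_1=R\otimes R$. The relations of degree $2$ are the products of functions of $s_0,s_2$ with the symmetric function
$$
\theta=1+\pi\big(1+e(s_0s_1+s_1s_2+s_2s_0)+f\pi\big),\qquad \pi=s_0s_1s_2 .
$$
Let $\int ds_i$ extract the coefficient of $s_i^2$. We view an element $p\in R\otimes R$ as its $3\times3$ matrix of coefficients. Two elements are \emph{equivalent} if they differ by a factor $h(s_0)h'(s_1)$, with $h,h'$ units. The classes of units form a four-dimensional group $\mathcal U$, with representatives
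\begin{equation}\label{unit}
p=1+us_0s_1+\alpha s_0s_1^2+\beta s_0^2s_1+vs_0^2s_1^2 .
\end{equation}
The singular matrices form the hypersurface $Z=\{uv=\alpha\beta\}$. On it, the kernel vector is a unit when $u\neq0$.

{\bf Step 1.} Over an extension of $\K$ there are elements $p_0,p_1,\dots$ of rank $2$, not divisible by $s_1$, such that
\begin{equation}\label{chain}
\int\theta\,p_m(s_0,s_1)\,p_{m+1}(s_1,s_2)\,ds_1=0,
\end{equation}
and such that $p_0$ is a unit whose class is not defined over $\K$.

If $e=0$, take $\alpha$ transcendental and begin with
$$1+\alpha s_0s_1^2,\qquad \alpha s_0-s_1,\qquad 1+\alpha^{-1}s_0^2s_1.$$
Then repeat these three with $-f\alpha$ in place of $\alpha$, and so on.

Let $e\neq0$. Let $M_p$ be the matrix of $\theta p(s_0,s_1)$ over $\K[s_2]/(s_2^3)$; it reduces to $p$ modulo $s_2$. For $p$ as in (\ref{unit}), the equation $\det M_p=0$ reads
$$
v=-u(u+e),\qquad \alpha\beta=-u^2(u+e),\qquad e(\alpha+\beta)=e+(1+f)u .
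$$
This defines an irreducible Weierstrass cubic $E\subset\mathcal U$, all of whose points have rank $2$. If $p$ is generic on $E$, then $M_p$ has a kernel vector $p'(s_1,s_2)$, which is a unit. By the symmetry of $\theta$, equation (\ref{chain}) also makes $p$ a kernel vector for $M_{p'}$. So $p'\in E$, and $p'$ determines the class of $p$. Hence $p'$ is again generic, and we continue.

{\bf Step 2.} Put
$$
U=\Big\{\ell\in G_1:\int\ell p_2\,ds_0=0\Big\},\qquad U'=\Big\{\ell\in G_1:\int\ell p_0\,ds_1=0\Big\}.
$$
These are free direct summands of rank $2$ of $G_1$, as a right and as a left $R$-module respectively. We claim that $\dim(G/UG)_m\leq3$.

By (\ref{chain}) there is a cyclic right module with all components equal to $R$, in which $\ell\in G_1$ acts on degree $m$ by $h\mapsto\int h(s_0)\ell p_{m+2}\,ds_0$. It is a quotient of $G/UG$, and the two agree in degrees $0$ and $1$. If they agree in degrees $m$ and $m+1$, then $(G/UG)_{m+2}$ is the cokernel of $M_{p_{m+2}}$. This cokernel is a cyclic $R$-module, because $p_{m+2}$ has rank $2$. So the two modules agree in degree $m+2$ as well.

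{\bf Step 3.} Let $d_m$ be the generic, hence minimal, value of $\dim(G/\ell G)_m$ for $\ell\in G_1$. This dimension depends only on the equivalence class of $\ell$.

The hypersurface $Z$ has exactly one singular point, so no nontrivial translation of $\mathcal U$ preserves it. Therefore, if $\zeta$ is a generic point of $Z$ independent of $p_0$, then $\ell'=\zeta p_0^{-1}$ is generic in $\mathcal U$. Multiplying $\ell'$ by the kernel vector of $\zeta$, we may assume that $\ell'\in U'$. Complete it to a basis $\ell',\ell''$ of $U'$.

Consider the relation $\rho=\theta\,p_1(s_2,s_0)\in G_1\otimes_RG_1$. By (\ref{chain}) for $m=0,1$ and the symmetry of $\theta$, it lies in $U\otimes_RU'$. Modulo $s_1$ it has rank $2$. Hence
$$\rho=\ell_1\otimes\ell''+\ell_2\otimes\ell'$$
for a basis $\ell_1,\ell_2$ of $U$. So the image of $\ell_2G$ in $G/\ell_1G$ is a quotient of a shift of $G/\ell'G$. By Step~2, $d_m\leq3+d_{m-1}$. Finally, $\dim G_m\leq d_m+\dim G_{m-1}$.
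\end{proof}

\begin{lemma}\label{C6}
Let $w=\frac b2Q^2+cP^2Q+\frac d4P^4$, with $b\neq0$ and $(c,d)\neq(0,0)$. Grade the algebra $G=\K\langle x,y\rangle/(x^2,\,y^3+\partial_yw)$ by the degree in $y$. Then $\dim G_m=O(m^2)$.
\end{lemma}

\begin{proof}
We use the same notation with the roles of $x$ and $y$ exchanged. Now $s_i^2=0$, and $\int ds_i$ extracts the coefficient of $s_i$. The relations are the products of functions of $s_0,s_3$ with the cyclically symmetric function
$$
\theta=1+b(s_0s_2+s_1s_3)+c\sum_{i<j<k}s_is_js_k+d\,s_0s_1s_2s_3 .
$$
We look for elements $p_m$, for $m\in\mathbb Z$, which are not divisible by $s_1$ and are units for even $m$. We require that $N_m=\int\theta\,p_m(s_0,s_1)p_{m+1}(s_1,s_2)\,ds_1$ be nonzero modulo $s_3$, and that
\begin{equation}\label{chain2}
\int N_m\,p_{m+2}(s_2,s_3)\,ds_2=0 .
\end{equation}

If $c=0$, take $u_k=(-b^2/d)^k$ and
$$
p_{4k}=1+u_ks_0s_1,\quad p_{4k+1}=1,\quad p_{4k+2}=1-\frac d{u_k}s_0s_1,\quad p_{4k+3}=s_0+\frac{bu_k}ds_1 .
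$$

If $c\neq0$, take $p_m=1+\lambda_ms_1-\lambda_{m-1}\lambda_ms_0s_1$, with all $\lambda_m\neq0$. The constant term of $N_m$ is $\lambda_m$. Expanding (\ref{chain2}), we find that it holds provided that
\begin{gather*}
\lambda_{m-1}\lambda_m\lambda_{m+1}=b\lambda_m+c,\\
(b\lambda_m+c)(b\lambda_{m+1}+c)+\lambda_m\lambda_{m+1}(c\lambda_m+c\lambda_{m+1}+d)=0 .
\end{gather*}
The second equation defines a symmetric curve with no horizontal or vertical component. For given $\lambda_m$ it is quadratic in the other variable, and the first equation says that $\lambda_{m-1}$ and $\lambda_{m+1}$ are its two roots. So a generic point of a component gives the required sequence.

For even $m$, put $\ell_m=p_m^{-1}$. It generates the kernels of both maps $\ell\mapsto\int\ell p_m\,ds_0$ and $\ell\mapsto\int\ell p_m\,ds_1$. The first map identifies $(G/\ell_mG)_1$ with $G_0$, and so identifies $(G/\ell_mG)_2$ with $G_1$. Let $z\in(G/\ell_mG)_2$ generate the kernel of $\ell\mapsto\int\ell p_{m+1}\,ds_0$. The matrices $N_j$ are nonzero modulo $s_3$, so their cokernels are cyclic. As in Step~2 above, the components of $G/(\ell_mG+zG)$ therefore have dimension at most $2$.

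The image of the relation $\theta\,p_{m-1}(s_3,s_0)$ in $(G/\ell_mG)_2\otimes_{G_0}G_1$ is $N_{m-1}$, with the variables cyclically permuted. It is nonzero modulo $s_2$. By (\ref{chain2}) it is annihilated by $p_{m+1}$ in the first factor and by $p_{m-2}$ in the second. So it equals $zh\otimes\ell_{m-2}$ for a unit $h\in G_0$. Hence
$$\dim(G/\ell_mG)_j\leq2+\dim(G/\ell_{m-2}G)_{j-2},$$
and we finish as before.
\end{proof}

\section{A degenerate leading part forces exponential growth}\label{Deg}

\begin{proposition}\label{e1}
The growth is exponential if $n=3$ and $F_3$ is degenerate. It is also exponential if $n=2$, $F_3=0$ and $F_4$ is degenerate.
\end{proposition}

\begin{proof}
Let $\partial_xF_3=\ell\ell'$. For each letter $u$, the words $xu$ and $ux$ have equal coefficients in $\partial_xF_3$. So if $\ell\ell'$ involves $x$, then $\ell$ and $\ell'$ are proportional, and we can arrange that $F_3=\alpha x^3+g(y,z)$. Otherwise $F_3=x\ell\ell'+g(y,z)$. After a deformation and a linear change of variables, $F_3$ is therefore $\frac13(x^3+y^3+z^3)$ or $xyz+g(y,z)$.

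In the first case, apply Proposition~\ref{star} with $(2,2,2;3)$. In the second, apply Proposition~\ref{branch} with the one-dimensional module $S_0=(1,0,0)$ and with $w_1=x^3$, $w_2=xzy$. For a nearby module, the derivatives in $y$ and $z$ force $y=z=0$. The derivative in $x$ then forces $\mu_1=0$. The map $d_2$ has nonzero entries $x$ and $\mu_2x$, in different rows and columns, so $\Ext^1(k,S)\neq0$ exactly when $\mu_2=0$. The pairs thus form a line.

Now let $n=2$. After a deformation and a rescaling, $F_4$ is $\frac14(x^4+y^4)$, or it has the form
\begin{equation}\label{T}
\tfrac12xyxy+\text{terms of degree at least $3$ in $x$}.
\end{equation}
In the first case, apply Proposition~\ref{star} with $(3,3;4)$. In the second, apply Proposition~\ref{branch} with $S_0=(0,1)$, $w_1=y^D$ and $w_2=x^2y^2$. For a nearby module, the derivative in $x$ forces $x=0$, and the derivative in $y$ forces $\mu_1=0$.

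To compute $\Ext^1$, we use the following remark. If $y$ is invertible on $S$, then $\Ext^1(k,S)$ is the kernel of $h$ on $S$, where $\rho_x=xh+yh'$. Here $h$ acts as $\mu_2y^2$. So $\Ext^1(k,S)\neq0$ exactly when $\mu_2=0$, and again the pairs form a line.
\end{proof}

\begin{proposition}\label{e2}
The growth is exponential in form {\rm(c)} if $P^2$ and $PQ$ are absent. It is exponential in form {\rm(d)} if $c=bd=0$ or $(c,d)=(-b^2,2b^3)$.
\end{proposition}

\begin{proof}
In form (c) we have $w\in\m^6$, and Proposition~\ref{star} applies with $(2,4;5)$. Form (d) has three cases.

{\bf Case 1:} $b=c=0$. Substitutions in $x$ remove the words of degrees $4$ and $5$ which contain $x^2$. This gives $F=\frac13x^3+\kappa xyxy^2$ modulo $\m^6$, and after a deformation $\kappa\neq0$. Deform further by $\kappa(sxy^4+\frac15s^2y^5)$. Up to words containing $x^2$, the part of degree $5$ becomes $\frac15\kappa s^2(y+x/s)^5$. So the deformed potential is equivalent to $\frac13x^3+\frac15y^5$ modulo $\m^6$, and Proposition~\ref{star} applies as above.

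{\bf Case 2:} $b\neq0$ and $c=d=0$. After rescaling, the leading part has the form (\ref{T}). The argument given there works unchanged with $D=6$.

{\bf Case 3:} $b\neq0$ and $(c,d)=(-b^2,2b^3)$. Rescale so that $b=-1$. We apply Proposition~\ref{branch} with $w_1=xy^4$, $w_2=y^6$ and the simple module $S_0$ given by
$$
x=\begin{pmatrix}0&0\\0&-1\end{pmatrix},\qquad y=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
It satisfies the relations. By the remark in the previous proof, $\Ext^1(k,S_0)=\ker x\neq0$.

For $\mu\neq0$ near $0$, the algebra of $F^\circ+\mu_1w_1+\mu_2w_2$ has polynomial growth by Lemma~\ref{C3}. So no pair $(\mu,S)$ exists there. Indeed, rescaling $S$ by $s$ would make it small, and Lemma~\ref{def} and Theorem~\ref{vertex}(ii) would give exponential growth.

For $\mu=0$, put $X=x+y^2$, $h_0=1$, $h_1=y$ and $h_{j+1}=yh_j-Xh_{j-1}$. Then $h_4=\partial_xF^\circ$ and $h_5=yh_4+h_4y-\partial_yF^\circ$, so the relations say that $h_4=h_5=0$. The first column of the $j$th power of
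$$C=\begin{pmatrix}y&-X\\1&0\end{pmatrix}$$
is $(h_j,h_{j-1})$. Hence $C^6=0$. On a two-dimensional module this gives $\det(\zeta^2-\zeta y+X)=\zeta^4$, that is,
$$
\tr y=\det X=\tr(yX)=0,\qquad \tr X=-\det y .
$$
These five invariants determine a simple pair of $2\times2$ matrices up to conjugation. So the pairs form a set of dimension at most $1$.
\end{proof}

\begin{proposition}\label{e3}
A potential of form {\rm(a)} which satisfies none of {\rm(L2)}, {\rm(C5)}, {\rm(C6)} has exponential growth.
\end{proposition}

\begin{proof}
The words $P^2$ and $PQ$ are absent, and there are three possibilities.

{\bf Case 1:} $Q^2$, $P^3$ and $P^2Q$ are absent. Then $w\in\m^8$, and Proposition~\ref{star} applies with $(2,3;7)$.

{\bf Case 2:} $Q^2$ is absent and $w^{(3)}=\frac13(\kappa P+\kappa'Q)^3$, with $\kappa\neq0$. By Lemma~\ref{split}(i) we pass to $\Gamma_3$. The leading part is $\frac13\tr(x^3+(xY)^3)$, where $Y={\rm diag}(\lambda_0,\lambda_1,\lambda_2)$ has distinct entries and $\lambda_0=0$. Apply Proposition~\ref{branch} at the vertex $0$, with dimension vector $(1,1,1)$ and
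$$w_1=\tr(xYxY^2xY^2),\qquad w_2=\tfrac13\tr(xY^2)^3.$$
The relations are $\sum_j\theta(\lambda_i,\lambda_j,\lambda_k)x_{ij}x_{jk}=0$, where $\theta$ is as in Lemma~\ref{C5} with $(e,f)=\mu$.

Since $\theta(0,\cdot,\cdot)=1$, the middle map of $e_0C(S)$ is the matrix $x$. So $\Ext^1(k_0,S)\neq0$ exactly when $x$ has rank one, say $x_{ij}=u_iv_j$. Such a module is simple exactly when all $t_j=u_jv_j$ are nonzero, and the $t_j$ then determine it. Put $m_l=\sum_j\lambda_j^lt_j$. The relations become $m_0=0$ and
$$
m_1+(\lambda_i+\lambda_k)\mu_1m_2+\lambda_i\lambda_k(\mu_1m_1+\mu_2m_2)=0\qquad(i,k\in\{1,2\}).
$$
Thus $m_0=m_1=\mu_1m_2=\mu_2m_2=0$. The nonzero solutions have $\mu=0$, with $(t_j)$ on a single line, and all their $t_j$ are nonzero. So the hypothesis of Proposition~\ref{branch} holds.

{\bf Case 3:} $Q^2$ occurs, while $P^3$, $P^2Q$ and $P^4$ are absent. By Lemma~\ref{split}(ii) we pass to $\Gamma_2$. The leading part is $\tr(\frac14y^4+\frac b2Q^2)$, with $x={\rm diag}(0,s)$. Apply Proposition~\ref{branch} at the vertex $0$, with $w_1=\tr P^2Q$ and $w_2=\tr P^4$. For $S_0$ take a $2\times2$ matrix $y$ with $y^2=0$ and all entries nonzero.

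For a nearby $S$, the condition $\Ext^1(k_0,S)\neq0$ says that the middle map of $e_0C(S)$ vanishes:
$$
y^2+bxy^2x+\mu_1xyxyx=0 .
$$
The first row gives $\tr y=0$ and $y^2=0$. The last entry then gives $\mu_1=0$, and the relations give $\mu_2=0$. Such modules are determined by the entry $y_{11}$, so they form a curve.
\end{proof}

\section{Proof of the main theorems}\label{End}

We first obtain the forms (a)--(d). Let $F=\frac13x^3$ modulo $\m^4$. For the weights $(2,1)$, the only words of weight less than $6$ which can occur are $y^4$, $xy^3$ and $y^5$. If none occurs, a substitution $x\mapsto x+\kappa y^2$ removes $x^2y^2$ and gives (d). If $xy^3$ occurs and $y^4$ does not, rescaling gives (b).

Otherwise, after rescaling, the lowest part of $F$ is $\frac13x^3+y^{k+1}/(k+1)$ for the weights $(k+1,3)$, where $k=3$ or $k=4$. A cyclic word $x^2u$ of higher weight is removed by a substitution $x\mapsto x-\kappa u$, and a word $y^ku$ by $y\mapsto y-\kappa u$. Each substitution otherwise changes only terms of still higher weight. In the limit we obtain (a) or (c).

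\begin{proof}[Proof of Theorem~\ref{B}]
In cases (L1)--(L3) the growth is at most linear by Lemma~\ref{small}.

In cases (C1)--(C6) the growth is at least cubic. This follows from Theorem~\ref{vertex}(i) for (C1)--(C3), from Proposition~\ref{star} with $(2,4;4)$ for (C4), and from Lemma~\ref{split} for (C5) and (C6).

We turn to the upper bounds. In (C1) and (C2), let $\Phi$ be the cyclic multilinear form of the leading part. Our nondegeneracy conditions say that $\Phi(p,\cdot,\cdot)$ has rank at least $2$, respectively that $\Phi(p,q,\cdot,\cdot)\neq0$, for all nonzero $p,q$. For the quartic case, the two degenerate forms correspond to $p,q$ being independent or proportional. So the leading algebra is standard and nondegenerate in the sense of \cite{ATV}. By \cite[Theorem 1]{ATV} it is regular of dimension three, with Hilbert series $(1-t)^{-3}$ or $(1-t)^{-2}(1-t^2)^{-1}$.

Case (C3) is Lemma~\ref{C3}. Case (C4), and case (C5) without $P^3$, are in Lemma~\ref{small}. In (C5) with $P^3$, filter $\hat A_F$ by the powers of the ideal $(x)\subset\m$. The leading relations are $y^3$ and $x^2+\partial_xw^{(3)}$. A substitution $y\mapsto\kappa y+\kappa'y^2$ brings $w^{(3)}$ to the form in Lemma~\ref{C5}, and $(e,f)\neq(0,0)$ because $w^{(3)}$ is not a cube. In (C6), filter by the powers of $(y)$ and use Lemma~\ref{C6}.

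All other potentials with $n\leq3$ are covered by Propositions~\ref{e1}--\ref{e3}. For $n\geq4$, Vinberg's inequality \cite{V} reads
$$\gamma_F(m+1)\geq n\gamma_F(m)-n\gamma_F(m-1).$$
By induction it gives $\gamma_F(m+1)\geq2\gamma_F(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $\gamma_F$ is unbounded, it is strictly increasing. So growth which is at most linear is either bounded or linear, and the first assertion follows from Theorem~\ref{B}.

For $n\geq4$ we may take $\lambda=2$. For $n\leq3$, Theorem~\ref{B} shows that, up to a change of variables, the potentials of exponential growth form finitely many irreducible families defined over $\mathbb Q$. In each family the generic member, whose free coefficients are algebraically independent, has the smallest value of $\gamma(m)$ for every $m$. This member has exponential growth by Theorem~\ref{B}. By submultiplicativity, it satisfies $\dim\m^m/\m^{m+1}\geq\lambda^m$ for all $m$ and some $\lambda>1$. Take the least of these finitely many constants.
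\end{proof}

Two questions remain open.

{\bf Question 1.} What is the best value of $\lambda$ in Theorem~\ref{A}?

{\bf Question 2.} Does Theorem~\ref{A} hold in positive characteristic? Our normal forms and our use of the splitting lemma depend on the assumption on $\K$.

\end{document}
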